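\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\DD{\mathbb{D}}
\def\BB{\mathbb{B}}
\renewcommand\SS{\mathbb{S}}
\newcommand{\I}{{\mathrm i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\avg{avg}

\begin{document}

\title[Seifert foliations and links in null fields]{Seifert foliations and Legendrian links in null electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

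\begin{abstract}
We determine which foliations of the $3$-sphere by circles are formed by the electric lines of a smooth null solution to Maxwell's equations of Hopf type: they are exactly the positive Seifert foliations. This answers a question of Bode and Peralta-Salas. The proof reduces the problem to a nonlocal boundary condition for a harmonic function on the disk, which obeys a comparison principle. We also strengthen their realization theorems for links and invariant tori. There is a single nowhere vanishing null solution of finite energy that contains every Legendrian link whose components have zero rotation number, each component being surrounded by invariant tori. Such a field cannot extend to a non-vanishing Legendrian field on the whole sphere.
\end{abstract}
\maketitle

\section{Introduction}

In terms of the complex vector field $F=E+\I B$ on $\RR^3$, Maxwell's equations in vacuum read
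\[
\I\,\partial_tF=\curl F\,,\qquad \Div F=0\,.
\]
A solution is \emph{null} if $F\cdot F=0$. The electric and magnetic lines of a non-vanishing null solution are carried along by an isotopy, so any knots, invariant tori or foliations that they form initially are present at all times.

\subsection{Null solutions and Legendrian fields}
The basic example is the Hopfion, whose electric lines are the fibers of the Hopf fibration, as shown by Ra\~nada~\cite{R}. It belongs to a family of null solutions $F_h$, the \emph{Bateman fields of Hopf type}, indexed by holomorphic functions $h$ on the unit ball $\BB\subset\CC^2$. At each time, the electric and magnetic lines of $F_h$ are diffeomorphic copies of the orbits of two vector fields $X_h$ and $X_{-\I h}$ on $\SS^3=\partial\BB$, with the point $(1,0)$ playing the role of infinity. Both fields are divergence-free and Legendrian for the standard contact structure (see Section~\ref{S.bat}).

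Kedia, Bialynicki-Birula, Peralta-Salas and Irvine~\cite{KBPI} found torus knots in this family, and Bode~\cite{B21} showed that each link type occurs; see~\cite{B24} for an algorithmic approach. Bode and Peralta-Salas~\cite[Theorems~1.2 and~1.8]{BP} proved that a Legendrian link is realized by closed orbits of some non-vanishing $X_h$ exactly when its components have zero rotation number, and that invariant tori of any given knot type occur. In these results the field depends on the link, and nothing is known about most of its lines.

The global problem is to prescribe all the lines. By Epstein's theorem~\cite{Ep} and the classification of Seifert fibrations (see e.g.~\cite{GL}), any foliation of $\SS^3$ by circles is equivalent, under an orientation-preserving diffeomorphism, to the foliation $S_{p,q}$ by the curves
\[
\varphi\mapsto(e^{\I p\varphi}z_1,e^{\I q\varphi}z_2)\,,
\]
for some coprime integers $p\neq0$, $q\geq1$. It is shown in~\cite[Proposition~1.5]{BP} that for $p>0$ this foliation is defined, up to isotopy, by a divergence-free Legendrian field. That field is not known to come from a solution to Maxwell's equations, and~\cite[Remark~4.3]{BP} leaves open whether any Seifert foliation besides the Hopf fibration does.

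\subsection{Statements of the theorems}
Our main result settles this question for all $p$ and $q$. Let $A^\infty$ be the space of functions that are holomorphic in $\BB$ and smooth on $\overline\BB$.

\begin{theorem}\label{T.seifert}
Let $p\ne0$ and $q\geq1$ be coprime. There is a nowhere vanishing $h\in A^\infty$ such that the orbits of $X_h$ form a foliation equivalent to $S_{p,q}$ if and only if $p>0$.
\end{theorem}

Mirror images of null solutions are null solutions. Hence every foliation of $\RR^3\cup\{\infty\}$ by circles is formed, up to isotopy and for all time, by the electric lines of a smooth, nowhere vanishing null solution of finite energy.

\begin{remark}\label{R.smooth}
The functions $h$ in~\cite{BP} are holomorphic across $\SS^3$. The fields in Theorem~\ref{T.seifert} are $C^\infty$, and we do not prove that they are real-analytic.
\end{remark}

The same construction gives fields with very few closed lines.

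\begin{proposition}\label{P.two}
There is a nowhere vanishing $h\in A^\infty$ such that $X_h$ has exactly two closed orbits. They form a Hopf link, and every other orbit is dense in a torus.
\end{proposition}

Next we remove the dependence of the field on the link in~\cite[Theorems~1.2 and~1.8]{BP}. The closest earlier statement is~\cite[Proposition~1.7]{BP}, which concerns positive torus knots.

\begin{theorem}\label{T.all}
There is a function $h$, holomorphic and nowhere vanishing near $\overline\BB\setminus\{(1,0)\}$, such that $F_h$ has finite energy and the following holds. Let $L$ be any Legendrian link whose components have zero rotation number, and label each component as electric or magnetic. Then $L$ is Legendrian isotopic to a link whose electric components are closed orbits of $X_h$ and whose magnetic components are closed orbits of $X_{-\I h}$. Each of these orbits is elliptic and is accumulated by a positive volume set of ergodic invariant tori.
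\end{theorem}

In particular, one real-analytic, nowhere vanishing null solution contains all link types and invariant tubes of all knot types. The exceptional point in Theorem~\ref{T.all} cannot be avoided:

\begin{proposition}\label{P.no}
No smooth non-vanishing Legendrian field on $\SS^3$ has closed orbits in all the Legendrian knot types of zero rotation number.
\end{proposition}

\subsection{Organization of the paper}
Section~\ref{S.bat} recalls Bateman's construction. In Section~\ref{S.red} we derive Theorem~\ref{T.seifert} and Proposition~\ref{P.two} from an existence result for harmonic functions on the disk, Proposition~\ref{P.key}. Its proof takes up Sections~\ref{S.reg} and~\ref{S.smooth}. Theorem~\ref{T.all} and Proposition~\ref{P.no} are proved in Section~\ref{S.links}, which depends only on Section~\ref{S.bat}.

\section{Bateman fields of Hopf type}\label{S.bat}

We follow~\cite[Section~2]{BP}. With $\varrho^2=x^2+y^2+z^2$, let
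\[
\alpha=\frac{\varrho^2-t^2-1+2\I z}{\varrho^2-(t-\I)^2}\,,\qquad \beta=\frac{2(x-\I y)}{\varrho^2-(t-\I)^2}\,.
\]
For each $t$, the map $(\alpha,\beta)$ is a diffeomorphism from $\RR^3$ to $\SS^3\setminus\{(1,0)\}$. If $h$ is holomorphic near its image, then
\[
F_h=h(\alpha,\beta)\,\nabla\alpha\times\nabla\beta
\]
is a null solution. The same holds for $h\in A^\infty$, as one sees by letting $r\uparrow1$ in $h(rz_1,rz_2)$. At $t=0$ the map $(\alpha,\beta)$ is conformal with bounded conformal factor, so the energy of $F_h$ is at most $C\|h\|^2_{L^2(\SS^3)}$.

Viewed as a $2$-form on $\RR^3$, the field $F_h$ is the pullback of $\Omega_h=h\,dz_1\wedge dz_2$. Where $h\neq0$, the kernel of $\Re\Omega_h|_{\SS^3}$ is spanned by the field $X_h$ given by
\begin{equation}\label{E.X}
\dot z_1=-\overline h\,\overline z_2\,,\qquad \dot z_2=\overline h\,\overline z_1\,.
\end{equation}
Thus $X_h$ describes the electric lines and $X_{-\I h}$ the magnetic ones. Every Legendrian field has the form~\eqref{E.X} for some complex-valued function $h$, and it is divergence-free when $h$ is holomorphic.

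\section{From harmonic functions to Seifert foliations: proof of Theorem~\ref{T.seifert}}\label{S.red}

We look for fields with a circle symmetry. As for Zoll surfaces of revolution~\cite{Besse}, the closing of all orbits then becomes an integral equation of Abel type.

\subsection{A nonlocal boundary condition}
Write the points of the unit disk $\DD$ as $w=e^{-g+\I\theta}$, with $g\geq0$, and let $\DD^+=\DD\cap\{\Im w>0\}$. Consider a nonconstant bounded harmonic function $u=u(\theta,g)$ whose boundary values are even in $\theta$ and nonincreasing on $[0,\pi]$. Then $u=\Re K$, with $K$ holomorphic and real on the real axis. We set
\[
\phi=wK'\,,\qquad v=-u_\theta=\Im\phi\,,\qquad\text{so that } u_g=-\Re\phi\,.
\]
By the maximum principle $v>0$ in $\DD^+$, and Hopf's lemma gives $\phi'>0$ on $(-1,1)$. Hence $K'>0$ on $(-1,1)$ and $K'\ne0$ in $\DD$. Define
\[
\vt(c,g)=\big|\{\theta\in(0,\pi):u(\theta,g)>c\}\big|\,,\qquad d\mu=\frac{e^{-2g}\,dg}{(1-e^{-2g})^{3/2}}\,.
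\]
The \emph{leaf} $\gamma_c=\{u=c\}\cap\overline{\DD^+}$ is the graph $\theta=\vt(c,g)$ up to the height at which it meets the real axis. Beyond that height $\vt(c,g)$ is a constant $\vt_\infty$, equal to $0$ if $c>K(0)$ and to $\pi$ if $c<K(0)$. Note that
\[
1+\mu[g,\infty)=(1-|w|^2)^{-1/2}\,,\qquad d\mu\lesssim g^{-3/2}\,dg\,.
\]

\begin{proposition}\label{P.key}
For every $a\in(0,1)$ there is such a function $u=\Re K$ with $K\in C^\infty(\overline\DD)$, $K(\pm1)=\pm1$, $K'\neq0$ on $\overline\DD$ and $v(\theta,0)>0$ for $0<\theta<\pi$, which satisfies
\begin{equation}\label{E.main}
\vt(c,0)+\int_0^\infty\big(\vt(c,0)-\vt(c,g)\big)\,d\mu(g)=\pi a\qquad\text{for all } c\in(-1,1)\,.
\end{equation}
\end{proposition}

Orient $\gamma_c$ from the real axis to the unit circle. For $c\neq K(0)$, Fubini's theorem shows that~\eqref{E.main} is equivalent to
\begin{equation}\label{E.period}
\int_{\gamma_c}\frac{d\theta}{\sqrt{1-|w|^2}}=\pi a-\vt_\infty\,.
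\end{equation}
For $a=1/2$ the solution is $K=w$, which gives the Hopfion.

\subsection{Proof of Theorem~\ref{T.seifert} and Proposition~\ref{P.two}}
We begin with necessity, which is a standard helicity argument. Let $\lambda$ be a primitive of $\Re\Omega_h$ on $\overline\BB$. By Stokes' theorem,
\[
\int_{\SS^3}\lambda\wedge d\lambda=2\int_\BB|h|^2>0\,,
\]
and the left side does not depend on the choice of primitive on $\SS^3$. Suppose that, after an orientation-preserving diffeomorphism, $\ker d\lambda$ is spanned by $Y=p\,\partial_{\theta_1}+q\,\partial_{\theta_2}$, where $\theta_j=\arg z_j$. Averaging, we can take $\lambda$ to be $Y$-invariant, and then $\lambda(Y)$ is a constant $A$. Put $\lambda_0=|z_1|^2d\theta_1/p+|z_2|^2d\theta_2/q$. The forms $\lambda-A\lambda_0$ and $d\lambda_0$ are basic for $Y$, so
\[
\int\lambda\wedge d\lambda=A^2\int\lambda_0\wedge d\lambda_0=\frac{4\pi^2A^2}{pq}\,.
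\]
Therefore $p>0$.

For the converse, take $K$ from Proposition~\ref{P.key} and set
\[
h=\I K'(w)\,,\qquad w=2z_1z_2\,,\qquad \tau=|z_1|^2-|z_2|^2\,.
\]
Then $h\in A^\infty$ has no zeros. The field $X_h$ commutes with the free circle action $(e^{\I\varphi}z_1,e^{-\I\varphi}z_2)$, whose quotient is the sphere $|w|^2+\tau^2=1$. From~\eqref{E.X} we get
\[
\frac{d}{dt}K(w)=-2\I|K'|^2\tau\,,\qquad \dot\tau=2v\,,\qquad \tau(\dot\theta_2-\dot\theta_1)=\dot\theta_1+\dot\theta_2=\dot\theta\,.
\]
So $u$ is a first integral, and the only stationary points of the reduced flow are $w=\pm1$. They correspond to two closed orbits $C_\pm$, which are disjoint great circles.

Any other reduced orbit is periodic. It runs along the arc $\{u=c\}\subset\overline\DD$ downwards while $\tau>0$, and back while $\tau<0$. For $c\neq K(0)$, the total change of $\theta_1+\theta_2$ over one period is zero, and by~\eqref{E.period} that of $\theta_1-\theta_2$ is $4(\pi a-\vt_\infty)$. Hence $\theta_1$ changes by $2\pi a$ if $c>K(0)$, and by $2\pi(a-1)$ if $c<K(0)$. In both cases, and by continuity also for $c=K(0)$, the return map to the circle fiber is the rotation by $2\pi a$.

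If $a$ is irrational, this proves Proposition~\ref{P.two}. If $a=p/(p+q)$, every orbit other than $C_\pm$ closes after exactly $p+q$ reduced periods, with trivial holonomy. Since $\theta_1$ is an angular coordinate on $C_\pm$, the nearby orbits wind $p$ times along $C_+$ and $q$ times along $C_-$. The orbits therefore form a Seifert foliation with multiplicities $p$ and $q$, which is equivalent to $S_{p,q}$ or to $S_{-p,q}$. The second case was excluded above. \qed

\section{A regularized problem}\label{S.reg}

Fix $a\in(0,1)$. In this section and the next, the constants $C$ and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $a$, on the number $j$ of derivatives involved, and on any parameters shown as subscripts. They never depend on the parameter $\delta$ introduced below.

\subsection{Existence by contraction}
Choose a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<\delta\leq1$ let $\mu_\delta=\chi(g/\delta)\mu$, and let $m_\delta$ be its mass, so that $1+m_\delta\asymp\delta^{-1/2}$. Put
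\[
f_\delta(c)=\pi a\,\lambda_\delta(1-c)+\pi(1-a)\big(1-\lambda_\delta(1+c)\big)\,,\qquad \lambda_\delta(e)=\sqrt{\frac{(2+\delta)e}{2(e+\delta)}}\,.
\]
This function decreases from $\pi$ to $0$ on $[-1,1]$, and it tends to $\pi a$ on $(-1,1)$ as $\delta\to0$. We always write $d=1-|c|$. Then
\begin{equation}\label{E.f}
f_\delta(1-e)\asymp\min\big(1,\sqrt{e/\delta}\big)\,,\quad -f_\delta'\asymp\frac{\delta}{d^{1/2}(d+\delta)^{3/2}}\,,\quad |f_\delta^{(j+1)}|\lesssim \frac{|f_\delta'|}{d^{j}}\,.
\end{equation}
The regularized equation is
\begin{equation}\label{E.delta}
\vt(c,0)+\int\big(\vt(c,0)-\vt(c,g)\big)\,d\mu_\delta=f_\delta(c)\,.
\end{equation}
It is invariant under $(u,w,a)\mapsto(-u,-\overline w,1-a)$, so statements about $w=1$ have counterparts at $w=-1$.

To a nonincreasing function $\Theta:(-1,1)\to[0,\pi]$ we associate the harmonic function $u$ with boundary values $-1+|\{c:\Theta(c)>|\theta|\}|$. Thus $\vt(\cdot,0)=\Theta$ almost everywhere. Equation~\eqref{E.delta} says that $\Theta$ is a fixed point of
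\[
\cT\Theta=\frac1{1+m_\delta}\Big(f_\delta+\int\vt(\cdot,g)\,d\mu_\delta\Big)\,.
\]
Passing from a monotone function to its distribution function preserves the order and the $L^1$ distance. The Poisson kernel preserves the order and does not increase the $L^1$ distance. Hence $\cT$ is an order-preserving $L^1$ contraction, with constant $m_\delta/(1+m_\delta)$. It has a unique fixed point $\Theta$, and $\Theta_0\leq\cT\Theta_0$ implies $\Theta_0\leq\Theta$. From now on $u$ denotes the corresponding harmonic function, and $U=1-u$.

The function $\Theta$ is strictly decreasing, so $u$ is nonconstant and has no critical points in $\DD$. Moreover, $\int\vt(c,g)\,d\mu_\delta$ is half the integral over $\{u>c\}$ of the test function $\chi(g/\delta)(1-|w|^2)^{-3/2}$. It is therefore smooth in $c$, and constant near $c=\pm1$. It follows that $\Theta$ is smooth on $(-1,1)$ with $\Theta'<0$, and that near $c=\pm1$ it is a smooth function of $\sqrt d$ with nonzero derivative. In particular $v$ is continuous on $\overline\DD$. With
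\[
\sigma(c)=\sqrt{1-c^2}\asymp\sqrt d\,,
\]
the boundary values of $v/\sigma(u)$ extend to a positive continuous function on $[0,\pi]$.

Let $\rho(c,g)=-\partial_c\vt(c,g)$. This is the value of $1/v$ at the point of height $g$ on $\gamma_c$, and it is zero if there is no such point. Write $\rho_0=\rho(c,0)$. Differentiating~\eqref{E.delta} gives
\begin{equation}\label{E.diff}
(1+m_\delta)\rho_0=R_\delta+|f_\delta'|\,,\qquad R_\delta(c):=\int\rho\,d\mu_\delta=\int_{\gamma_c}\frac{\chi(g/\delta)\,|dw|}{|K'|\,(1-|w|^2)^{3/2}}\,.
\end{equation}
When $\ep d\geq2\delta$, this can be rewritten as
\begin{equation}\label{E.split}
\frac{\rho_0}{\sqrt{1-e^{-2\ep d}}}=\int_0^{\ep d}(\rho-\rho_0)\,d\mu_\delta+\int_{\ep d}^\infty\rho\,d\mu+|f_\delta'|\,.
\end{equation}

\subsection{Bounds for the solution}

\begin{lemma}\label{L.C0}
In $\DD$ we have $1-u\asymp1-\Re w$ and $1+u\asymp1+\Re w$.
\end{lemma}

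\begin{proof}
Let $\Theta_0(c)=\ep\sqrt e$, where $e=1-c$ and $\ep$ is small. The associated function $U_0=1-u_0$ has boundary values $\min(\theta^2/\ep^2,2)$, whose second differences of step $r$ are at most $\min(2r^2/\ep^2,4)$. The Poisson formula gives $U_0(\theta,g)\leq\theta^2/\ep^2+Cg/\ep$, and so
\[
\Theta_0(c)-\vt_0(c,g)\leq\min\big(\ep\sqrt e,\;Cg/\sqrt e\big)\,.
\]
The left side of~\eqref{E.delta} for $u_0$ is thus at most $C\min(\sqrt\ep,\ep\sqrt{e/\delta})$. For small $\ep$ this is less than $f_\delta$. Hence $\Theta_0\leq\Theta$, which gives $U(\theta,0)\lesssim\theta^2$. By symmetry, $1+u(\theta,0)\lesssim(\pi-\theta)^2$. So $U\geq1$ on a fixed boundary arc, and therefore $U\gtrsim1-|w|$.

For small $e$ consider
\[
A(g)=\int_{1-e}^1\vt(c,g)\,dc=\int_0^\pi\big(e-U(\theta,g)\big)_+\,d\theta\,.
\]
By subharmonicity $A(g)\leq A(0)$, and $A(g)=0$ for $g\geq Ce$. Integrating~\eqref{E.delta} over $(1-e,1)$ yields
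\[
A(0)\,\mu_\delta[Ce,\infty)\lesssim e\min\big(1,\sqrt{e/\delta}\big)\,.
\]
Since $\mu_\delta[Ce,\infty)\gtrsim(e+\delta)^{-1/2}$, we get $A(0)\lesssim e^{3/2}$. Hence $\Theta(1-e)\lesssim\sqrt e$, that is, $U(\theta,0)\gtrsim\theta^2$. The lemma follows from the maximum principle and the symmetry.
\end{proof}

In particular, on $\gamma_c$ we have $1-(\Re w)^2\asymp d$, and hence $1-|w|^2\lesssim d$.

\subsection{Bounds for the gradient}
The barriers below are functions of $u$, because these are constant along the leaves.

\begin{lemma}\label{L.up}
In $\DD^+$ we have $v\lesssim\Im w$.
\end{lemma}

\begin{proof}
Since $\sigma(u)\asymp\sin\theta$ on the boundary arc, it suffices to bound the maximum $M$ of $v/\sigma(u)=1/(\sigma\rho_0)$ on that arc. Fix a small $\ep$. Where $\ep d\leq2\delta$, equations~\eqref{E.f} and~\eqref{E.diff} give $\rho_0\gtrsim d^{-1/2}$. So we may assume that the maximum is attained at a level $c$ with $\ep d>2\delta$.

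The function $\sigma(u)$ is superharmonic, so $v\leq M\sigma(u)$ in $\DD^+$. Thus $\rho\geq\rho_0$ along $\gamma_c$. By Lemma~\ref{L.C0} and the smallness of $\ep$, the leaf reaches the height $\ep d$, and it does so at a point with $\Im w\gtrsim\sqrt d$. Its part above that height therefore has length $\gtrsim\sqrt d$. On this part $|K'|\lesssim d/(1-|w|)\lesssim1$, by the gradient estimate for the positive harmonic functions $1\mp u$. Hence $\int_{\ep d}^\infty\rho\,d\mu\gtrsim1/d$. Now~\eqref{E.split} gives $\rho_0\gtrsim d^{-1/2}$, which means $M\lesssim1$.
\end{proof}

So $|v|\lesssim|\theta|$, and interior estimates give the first of the following bounds, where the gradient is taken in $(\theta,g)$ and $\theta\geq0$:
\begin{equation}\label{E.phi}
|\nabla\phi|\lesssim\frac{\theta+g}{g}\,,\qquad |\phi-k|\lesssim g+\theta\log\Big(2+\frac\theta g\Big)\,.
\end{equation}
The second follows by integrating vertically up to the height $\theta+g$ and then along the segment to the origin. Here $k=\lim_{g\to0}U(0,g)/g\asymp1$ by Lemma~\ref{L.C0}.

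\begin{lemma}\label{L.far}
Let $\ep>0$, $B\geq1$ and $j\geq0$.
\begin{enumerate}
\item[(a)] If $\ep d\leq g_*\leq1$, then $R_{g_*}=\int\rho\,d\mu_{g_*}$ satisfies $|\partial_c^jR_{g_*}|\lesssim_\ep d^{-1-j}$.
\item[(b)] At the boundary points where $d\leq B\delta$, we have $v\asymp_B\sin\theta$ and $|\partial_\theta^jv|\lesssim_B(\sin\theta)^{1-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{L.C0} the functions $u$ form a normal family whose limits are nonconstant, and hence free of critical points. This proves (a) when $d$ is bounded below in terms of $\ep$.

Let $d$ be small and, by symmetry, $c>0$. The relevant parts of $\gamma_c$ and of the nearby leaves lie in a rectangle $0\leq\theta\leq C\sqrt d$, $\ep d/2\leq g\leq Cd$. There $U_g\asymp1$ by~\eqref{E.phi}, and $|\partial_g^jU|\lesssim_\ep d^{1-j}$ by interior estimates. So these leaves are graphs $g=G(c,\theta)$ with $|\partial_c^jG|\lesssim_\ep d^{1-j}$. Part (a) follows by differentiating
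\[
R_{g_*}=\int\chi(G/g_*)\,\frac{d\mu}{dg}(G)\,|G_c|\,d\theta\,.
\]

For (b), apply (a) with $g_*=\delta$, and note that $R_\delta=0$ unless $d\gtrsim\delta$. Then~\eqref{E.f} and~\eqref{E.diff} give $\rho_0\asymp_Bd^{-1/2}$ and $|\partial_c^j\rho_0|\lesssim_Bd^{-1/2-j}$. Finally, $v=1/\rho_0$ and $\partial_\theta=-v\,\partial_c$ on the boundary.
\end{proof}

\begin{lemma}\label{L.low}
In $\DD^+$ we have $v\gtrsim\Im w$.
\end{lemma}

\begin{proof}
Let $m$ be the minimum of $v/\sigma(u)$ on the boundary arc, and let $\ep$ be small. By Lemma~\ref{L.far}(b) and the symmetry, we may assume that it is attained at a level $c\geq0$ with $\ep d\geq2\delta$. Let $b$ be the Poisson integral of the odd extension of $\sigma(u(\cdot,0))$. Then $v\geq mb$ in $\DD^+$.

Take a point $(\theta,g)\in\gamma_c$ with $g\leq\ep d$. The boundary values of $b$ are Lipschitz by Lemma~\ref{L.up}, so $|b(\theta,g)-b(\theta,0)|\lesssim g\log(1/g)$. Since $\theta\lesssim\sqrt d$, the bound~\eqref{E.phi} gives $|u(\theta,0)-c|\lesssim g\log(d/g)$. Together these show that
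\[
b(\theta,g)\geq\sigma(c)\Big(1-C\frac gd\log\frac dg\Big)\,,\qquad\text{and so}\qquad \rho-\rho_0\leq C\rho_0\,\frac gd\log\frac dg\,.
\]
Inserting this and Lemma~\ref{L.far}(a) in~\eqref{E.split}, we find
\[
\rho_0\,(2\ep d)^{-1/2}\leq C\rho_0\,\ep^{1/2}\log(1/\ep)\,d^{-1/2}+C_\ep/d\,.
\]
For small $\ep$ this yields $\rho_0\lesssim d^{-1/2}$, that is, $m\gtrsim1$.
\end{proof}

\section{Regularity: proof of Proposition~\ref{P.key}}\label{S.smooth}

Equation~\eqref{E.diff} behaves like a nonlocal elliptic equation of order $1/2$ for $v$. It degenerates at $w=\pm1$, where the leaves become tangent to the boundary. Most of this section is devoted to the following estimate, uniform in $\delta$.

\begin{proposition}\label{P.conormal}
For every $j\geq1$ and $0<\theta<\pi$, we have $|\partial_\theta^jv(\theta,0)|\lesssim(\sin\theta)^{1-j}$.
\end{proposition}

\subsection{The localized equation}
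Fix $s\in(0,\pi/2]$, and rescale:
\[
x=\frac\theta s\,,\quad y=\frac gs\,,\quad t=\frac g{s^2}\,,\quad \delta'=\frac\delta{s^2}\,,\quad V=\frac vs\,,\quad Q=\frac1V\,,\quad S=u_g\,.
\]
The function $V$ is harmonic in $(x,y)$, and $V\asymp1$ on $[\frac1{16},\frac{31}{16}]\times[0,1]$. On this rectangle,~\eqref{E.phi} gives
\begin{gather}
|S+k|\lesssim s\log(2+1/y)\,,\label{E.S1}\\
|S(x,y)-S(x',y')|\lesssim s\,|\log(y/y')|+s\log\big(2+|x-x'|/y'\big)\,.\label{E.S2}
\end{gather}
The leaf that starts at $(x_0,0)$, with $|x_0-1|\leq\frac12$, is a curve $(x(t),st)$ with $x'=S/V$. By~\eqref{E.S1}, $|x(t)-x_0|\lesssim t\log(1/t)$. So there is a small constant $t_1$ such that $x(t)\in[\frac14,\frac74]$ for $t\leq2t_1$.

Assume that $4\delta'\leq t_1$. Put $g_*=t_1s^2$, and regard $\nu=s(\mu_\delta-\mu_{g_*})$ as a measure in $t$. It is supported in $[\delta',2t_1]$. Its density is $\lesssim t^{-3/2}$, and it is $\asymp t^{-3/2}$ on $[2\delta',t_1]$. Equation~\eqref{E.diff} becomes
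\[
\int\big(Q(x(t),st)-Q(x_0,0)\big)\,d\nu=s(1+m_{g_*})\,Q(x_0,0)-s^2\big(R_{g_*}+|f_\delta'|\big)\,.
\]
Here $s(1+m_{g_*})\lesssim1$. Since $d\asymp s^2$, Lemma~\ref{L.far}(a) and~\eqref{E.f} show that the last term stays bounded under repeated application of $s^2\partial_c$. At fixed height, $s^2\partial_c=-Q\partial_x$. Therefore $Z_j=(-Q\partial_x)^jQ$ satisfies, for all $j\geq0$,
\begin{equation}\label{E.Z}
\Big|\int\big(Z_j(x(t),st)-Z_j(x_0,0)\big)\,d\nu\Big|\lesssim1+|Z_j(x_0,0)|\,.
\end{equation}

We identify a bounded function on $\RR$ with its Poisson extension to $y>0$. Let $\eta$ be a cutoff supported in $(\frac1{16},\frac{31}{16})$ and equal to $1$ on $[\frac18,\frac{15}8]$, and let $V^0$ be the extension of $\eta V(\cdot,0)$. By reflection,
\begin{equation}\label{E.V0}
|\partial_x^j(V-V^0)|\lesssim y\qquad\text{on }[\tfrac14,\tfrac74]\times[0,\tfrac12]\,.
\end{equation}
Errors of this size contribute $O(1)$ to integrals against $\nu$.

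The horizontal scale that corresponds to the height $t$ is
\[
\ell(t)=t\big(s+|S(1,st)|\big)\,.
\]
By~\eqref{E.S1}, either $|S(1,st)|\geq k/2$ or $s\log(1/t)\gtrsim1$. Hence
\begin{equation}\label{E.ell}
t/\log(1/t)\lesssim\ell(t)\lesssim t\log(1/t)\,.
\end{equation}
Write $\langle\psi\rangle=\int\psi(x(t),st)\,d\nu$ and $\psi_r(x)=\min(1,|x-x_0|/r)$.

\begin{lemma}\label{L.ker}
We have $\langle\psi_1\rangle\lesssim1$. Let $t_0\geq2\delta'$ be smaller than a suitable constant, and let $\ell=\ell(t_0)$. There is an interval $J\subset[1-C\ell,1+C\ell]$ of length $\ell$ such that, whenever $|x_0-1|\leq\ell$:
\begin{enumerate}
\item[(a)] $\langle\psi_{A\ell}\rangle\lesssim A^{-1/3}t_0^{-1/2}$ for all $A\geq1$;
\item[(b)] $\langle\psi\rangle\gtrsim t_0^{-1/2}\avg_J\psi$ for all bounded $\psi\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Poisson formula gives $\psi_r(x,y)\lesssim\min\big(1,((|x-x_0|+y)/r)^{3/4}\big)$, which proves the first claim.

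Let $\Lambda=\ell/(st_0)\geq1$. By~\eqref{E.S2}, $|S(x_0,st)|\lesssim s\Lambda\,(1+|\log(t/t_0)|)$. Since $u$ is constant on the leaf,
\[
\int_{x_0}^{x(t)}V(x,st)\,dx=\int_0^tS(x_0,st')\,dt'\,.
\]
With $\tau=t/t_0$ it follows that
\begin{equation}\label{E.disp}
|x(t)-x_0|+st\lesssim\ell\,\tau(1+|\log\tau|)\,.
\end{equation}
Now (a) follows by integrating against $t_0^{-1/2}\tau^{-3/2}d\tau$. For $\tau\geq1$ one uses $\min(1,z^{3/4})\leq z^{1/3}$.

For (b) we choose a large constant $B$ and then a large constant $\Lambda_0$. If $\Lambda\leq\Lambda_0$, the points of the leaf with $t_0\leq t\leq2t_0$ have $y\asymp\ell$ and $|x-1|\lesssim\ell$. Their Poisson kernels are $\gtrsim1/\ell$ on $J=[1,1+\ell]$, and (b) follows.

Suppose that $\Lambda>\Lambda_0$ and, say, $S(1,st_0)>0$. For $t_0\leq t\leq Bt_0$, the bounds~\eqref{E.S2} and~\eqref{E.disp} give
\[
|S(x(t),st)-S(1,st_0)|\leq C_B\,s\log(2+\Lambda)\leq\tfrac12S(1,st_0)\,.
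\]
So $x'(t)\asymp\ell/t_0$, with constants independent of $B$. Also $|x(t_0)-1|\leq C_1\ell$. For large $B$ this piece of the leaf therefore passes over all of $[1+C_1\ell,1+(C_1+3)\ell]$, at heights between $st_0\leq\ell$ and $Bst_0$. Let $J$ be the middle third of that interval. Given $\xi\in J$, the leaf spends a time $\asymp st_0^2/\ell$ in $\{|x-\xi|\leq st_0\}$, and there its Poisson kernel at $\xi$ is $\gtrsim1/(st_0)$. The density of $\nu$ is $\gtrsim t_0^{-3/2}$ in this range, which proves (b).
\end{proof}

\subsection{Small oscillation}
The next lemma adapts an argument of Silvestre~\cite{Sil}. Let $\osc(r)$ be the oscillation of $V(\cdot,0)$ on $[1-r,1+r]$.

\begin{lemma}\label{L.osc}
For every $\ep>0$ there are $r_\ep,\delta_\ep>0$, independent of $s$ and $\delta$, such that $\osc(r_\ep)\leq\ep$ whenever $\delta'\leq\delta_\ep$.
\end{lemma}

\begin{proof}
Let $\cL\psi=\int(\psi(x(t),st)-\psi(x_0))\,Q(x(t),st)\,Q(x_0,0)\,d\nu$. By~\eqref{E.Z} with $j=0$ and~\eqref{E.V0}, we have $|\cL V^0|\lesssim1$.

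Take $t_0,\ell,J$ as in Lemma~\ref{L.ker}. Let $A$ be large, with $A\ell\leq\frac12$, so that the window $W=[1-A\ell,1+A\ell]$ contains $J$. One of the functions $V^0-\min_WV^0$ and $\max_WV^0-V^0$ has average at least $\frac12\osc(A\ell)$ on $J$; call it $\psi$.

Let $b(x)=(1-|x-1|/\ell)_+$, and let $\lambda\geq0$ be the largest number such that $\psi\geq\lambda b$ on $W$. Equality holds at some $x_0$ with $|x_0-1|\leq\ell$. The function $\psi-\lambda b+C\psi_{A\ell}$ is nonnegative on $\RR$ and vanishes at $x_0$. We apply $\cL$ to it, using Lemma~\ref{L.ker} and $|b-b(x_0)|\leq\psi_\ell$, and obtain
\[
t_0^{-1/2}\big(\tfrac12\osc(A\ell)-\lambda\big)\lesssim1+\lambda\,t_0^{-1/2}+A^{-1/3}t_0^{-1/2}\,.
\]
On the other hand, $\psi\geq\lambda/2$ for $|x-1|\leq\ell/2$. Hence
\[
\osc(\ell/2)\leq(1-\kappa)\osc(A\ell)+C\big(A^{-1/3}+t_0^{1/2}\big)\,,
\]
where $\kappa>0$ and $C$ do not depend on $A$. Take $A$ large in terms of $\ep$, and iterate over finitely many small scales of ratio $2A$. By~\eqref{E.ell} and the continuity of $\ell(t)$, each of these scales is $\ell(t_0)$ for a small $t_0$, and $t_0\geq2\delta'$ if $\delta'$ is small enough.
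\end{proof}

\subsection{Proof of Proposition~\ref{P.conormal}}
We use induction on $j$ and a nonlinear maximum principle in the spirit of Constantin and Vicol~\cite{CV}. By Lemma~\ref{L.far}(b) and the symmetry, we may assume that $(\sin\theta)^{j-1}|\partial_\theta^jv(\theta,0)|$ attains its maximum at a point $s\in(0,\pi/2]$ where $\delta'$ is as small as we wish. This maximum is comparable to $T=|\partial_x^jV(1,0)|$. We suppose that $T$ is large and derive a contradiction. Take $x_0=1$.

By maximality and the induction hypothesis,
\[
\psi=T+CT\psi_1\mp\partial_x^jV^0
\]
is nonnegative on $\RR$ and vanishes at $1$, for the right choice of sign. If $j=1$, let $\ep$ be a small constant, to be fixed below. If $j\geq2$, let $\ep$ be a constant that bounds the oscillation of $\partial_x^{j-1}V^0$.

Let $t_0$ be the least $t\geq2\delta'$ with $\ell(t)\geq2\ep/T$. By~\eqref{E.ell}, $t_0$ and $\ell=\ell(t_0)$ are as small as we wish. The oscillation of $\partial_x^{j-1}V^0$ on $J$ is at most $\ep$; for $j=1$ this is Lemma~\ref{L.osc}. Hence $\avg_J\psi\geq T-\ep/\ell\geq T/2$. Write $[f]=f(x(t),st)-f(1,0)$. Lemma~\ref{L.ker} and~\eqref{E.V0} give
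\begin{equation}\label{E.gain}
\Big|\int Q^{j+2}\,[\partial_x^jV]\,d\nu\Big|\geq C^{-1}Tt_0^{-1/2}-CT\,.
\end{equation}
Now $Z_j=\pm Q^{j+2}\partial_x^jV+P_j$, where $P_1=0$ and $P_j$ is a polynomial in $Q$ and $\partial_xV,\dots,\partial_x^{j-1}V$. Comparing~\eqref{E.Z} with~\eqref{E.gain}, we obtain
\begin{equation}\label{E.bern}
Tt_0^{-1/2}\lesssim T+T\int\big|[V]\big|\,d\nu+\int\big|[P_j]\big|\,d\nu\,.
\end{equation}

If $j\geq2$, then $V^0$ is Lipschitz on $\RR$ with a uniform constant. Its derivatives of order less than $j$ are bounded, and Lipschitz with constant $CT$. Since $\langle\psi_1\rangle\lesssim1$, the right side of~\eqref{E.bern} is $O(T)$. Thus $t_0\gtrsim1$, a contradiction.

If $j=1$, Lemma~\ref{L.osc} gives $|V^0-V^0(1)|\leq2\ep\,\psi_{2\ep/T}+C_\ep\psi_1$ on $\RR$. Either $\ell=2\ep/T$ and Lemma~\ref{L.ker}(a) applies, or $t_0=2\delta'$ and $\nu$ has mass $O(t_0^{-1/2})$. In both cases~\eqref{E.bern} becomes
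\[
t_0^{-1/2}\leq C\ep\,t_0^{-1/2}+C_\ep\,.
\]
Fixing $\ep$ so that $C\ep\leq\frac12$, we again get $t_0\gtrsim1$, a contradiction. \qed

\subsection{The limit and the two endpoints}
Along a sequence $\delta\to0$, the solutions converge uniformly on $\overline\DD$, and smoothly away from $\pm1$. The limit $u=\Re K$ satisfies Lemmas~\ref{L.C0}, \ref{L.up} and~\ref{L.low}, the bounds~\eqref{E.phi} and Proposition~\ref{P.conormal}. For fixed $c$ we have $|\vt(c,g)-\vt(c,0)|\leq C_c\,g$ uniformly in $\delta$, so~\eqref{E.main} follows by dominated convergence.

It remains to show that $K$ is smooth at $\pm1$; then $K'(\pm1)\neq0$ by Lemma~\ref{L.C0}. By symmetry we consider $w=1$. Write $U(\theta)=U(\theta,0)$. For $\theta>0$ small we know that $U'\asymp\theta$ and $|U^{(j)}|\lesssim\theta^{2-j}$.

Say that a function has an \emph{expansion of order $n$} if it is a polynomial in $\theta^2$ plus $O(\theta^{\gamma})$ for every $\gamma<n$. Clearly $U$ has an expansion of order $2$. Suppose that it has one of order $n\geq2$, with remainder $r$. We show that it has one of order $n+1$. Below, $\gamma\in(n-1,n)$ is arbitrary.

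Interpolating on dyadic intervals with the bounds for $U^{(j)}$, we get $r^{(j)}=O(\theta^{\gamma-j})$ for all $j$. So the even function $U$ is of class $C^{\gamma}$ near $0$. By Schauder estimates, $U(\theta,g)$ is $C^\gamma$ up to the boundary near the origin. Thus $U_g$ is a polynomial in $(\theta^2,g)$ with constant term $k>0$, up to an error $O((\theta+g)^{\gamma-1})$.

The leaf through $(\theta,0)$ is then a graph $g=G(\xi)$ over $0\leq\xi\leq\theta$, determined by
\[
\Delta:=U(\theta)-U(\xi)=\int_0^{G}U_g(\xi,g)\,dg\,.
\]
Solving for $G$, we find a polynomial $P$ with $P(0,0)=\sqrt{k/2}$ such that
\[
(1-e^{-2G})^{-1/2}=\Delta^{-1/2}\big(P(\xi^2,\Delta)+O(\theta^{\gamma-1})\big)\,.
\]
Write $\xi=\tau\theta$ and $\Delta=\theta^2(1-\tau^2)D$, so that $D\asymp1$. If $n\geq3$, the bound on $r'$ shows that $D$ is a polynomial in $(\theta^2,\tau^2)$ plus $O(\theta^{\gamma-2})$, and that this polynomial is a positive constant at $\theta=0$. So for every $n\geq2$, a nonconstant monomial $\xi^{2i}\Delta^l$ of $P$ contributes to~\eqref{E.period} a multiple of
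\[
\theta^{2i+2l}\int_0^1\tau^{2i}\big((1-\tau^2)D\big)^{l-1/2}\,d\tau\,,
\]
which has an expansion of order $n$ without constant term. Equation~\eqref{E.period} now shows that
\[
I=\int_0^\theta\frac{d\xi}{\sqrt{U(\theta)-U(\xi)}}
\]
has an expansion of order $n-1$, with positive constant term. As a function of $e=U(\theta)$, it is therefore a polynomial plus $O(e^{(\gamma-1)/2})$. Abel's inversion formula gives
\[
\theta=\frac1\pi\int_0^e\frac{I(e')\,de'}{\sqrt{e-e'}}=\sqrt e\,\Big(\widetilde P(e)+O\big(e^{(\gamma-1)/2}\big)\Big)\,,
\]
where $\widetilde P$ is a polynomial with $\widetilde P(0)>0$. Solving for $e$, we see that $U$ has an expansion of order $n+1$.

By induction $U$ is of class $C^\gamma$ for all $\gamma$, so $K\in C^\infty(\overline\DD)$. This proves Proposition~\ref{P.key}, and completes the proofs of Theorem~\ref{T.seifert} and Proposition~\ref{P.two}. \qed

\section{All links in one field}\label{S.links}

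We use two known facts about a real-analytic Legendrian link $L\subset\SS^3$, which are also the basis of~\cite{B21,BP}. By Burns and Stout~\cite{BS}, every real-analytic function $L\to\CC$ extends holomorphically to a neighborhood of $\overline\BB$. By Rudolph~\cite{Rud}, there is a function $R$, holomorphic near $\overline\BB$, whose zero set is tangent to $\SS^3$ along $L$, with $dR\neq0$ on $L$.

\subsection{Robust realization of one link}
Call a closed orbit a \emph{twist orbit} if it is elliptic, its multipliers are not roots of unity of order at most $4$, and its first Birkhoff coefficient is nonzero. Twist orbits persist under $C^4$-small divergence-free perturbations. For Legendrian fields the perturbed orbits are $C^1$-close Legendrian curves, so they have the same Legendrian link type. By Moser's twist theorem~\cite{SM}, a twist orbit is accumulated by a positive volume set of ergodic invariant tori. The next lemma is a variant of the construction in~\cite[Section~6]{BP}.

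\begin{lemma}\label{L.twist}
Let $L$ be a labeled real-analytic Legendrian link whose components have zero rotation number. There is a function $f$, holomorphic near $\overline\BB$, such that the electric components are twist orbits of $X_{e^f}$ and the magnetic ones are twist orbits of $X_{-\I e^f}$.
\end{lemma}

\begin{proof}
By~\cite[Section~4.1]{BP} there is an $f$ for which the components are closed orbits of the respective fields. Near each component take coordinates $(t,y,p)\in\RR/\ZZ\times\RR^2$ in which the contact structure is $\ker(dy-p\,dt)$ and the component is $\{y=p=0\}$. The nearby orbits solve an equation $\ddot y=\Psi(t,y,\dot y)$. Moreover, $R=\kappa(t)y+O(y^2+p^2)$ with $\kappa\neq0$.

Adding $GR^n$ to $f$ rescales the field and rotates it in the contact plane by the angle $-\Im(GR^n)$. This adds $b(t)y^n$ to $\Psi$, up to terms of higher order. By the theorem of Burns and Stout, we can choose $G$ so that $b$ is uniformly close to any given periodic function, on all components at once.

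First take $n=1$. The linearized equation is $\ddot y=\Psi_yy+\Psi_p\dot y$, and $\int_0^1\Psi_p\,dt=0$ because the field preserves volume. The periodic substitution $y=e^{\frac12\int\Psi_p}\tilde y$ turns it into Hill's equation. We choose $b$ so that this equation is close to $\ddot{\tilde y}=-\tilde y$. The multipliers are then close to $e^{\pm\I}$.

Next take $n=3$, which does not affect the $2$-jet of the return map. By variation of constants, the first Birkhoff coefficient changes by a nonzero multiple of
\[
\int_0^1b\,e^{-\int\Psi_p}\,|y_0|^4\,dt\,,
\]
where $y_0$ is a complex Floquet solution. So this coefficient can be made nonzero.
\end{proof}

\subsection{Proof of Theorem~\ref{T.all}}
There are countably many labeled Legendrian link types whose components have zero rotation number. Choose real-analytic representatives $L_1,L_2,\dots$ (see~\cite{Rud}) that avoid the points $(\pm1,0)$, and let $f_n$ be the function given by Lemma~\ref{L.twist} for $L_n$. We insert these links one at a time, using the automorphisms of the ball
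\[
\Phi_\tau(z)=\frac{(z_1\cosh\tau+\sinh\tau,\;z_2)}{z_1\sinh\tau+\cosh\tau}\,,\qquad \det D\Phi_\tau=(z_1\sinh\tau+\cosh\tau)^{-3}\,.
\]
They are contactomorphisms of $\SS^3$. As $\tau\to+\infty$, we have $\Phi_{\pm\tau}\to(\pm1,0)$ locally uniformly on $\{z_1\neq\mp1\}$.

Set $h_0=1$, and suppose that $h_{n-1}$ is holomorphic and nowhere zero near $\overline\BB$. For small $\ep>0$ and large $N$, let
\[
G_n=\Big(f_n-\log h_{n-1}(1,0)+3\log(1+\ep+z_1)\Big)\Big(1-\Big(\frac{1-z_1}2\Big)^N\Big)\,,
\]
and put $h_n=h_{n-1}\exp(G_n\circ\Phi_{-\tau})$. As $\tau\to+\infty$,
\[
\cosh^3\tau\cdot\Phi_\tau^*\Omega_{h_n}\longrightarrow e^{G_n}\,h_{n-1}(1,0)\,(1+z_1)^{-3}\,dz_1\wedge dz_2
\]
on a complex neighborhood of $L_n$. There the limit is as close to $\Omega_{e^{f_n}}$ as we wish. So for suitable $\ep$ and $N$ and all large $\tau$, the function $h_n$ realizes the labeled type of $L_n$ by twist orbits that avoid $(1,0)$.

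The function $G_n$ is bounded on $\overline\BB$ and vanishes at $(-1,0)$. Hence $G_n\circ\Phi_{-\tau}\to0$ locally uniformly on $\{z_1\ne1\}$, and boundedly on $\SS^3$. We take $\tau=\tau_n$ so large that
\[
\|h_n-h_{n-1}\|_{L^2(\SS^3)}\leq2^{-n}\,,\qquad |G_n\circ\Phi_{-\tau_n}|\leq2^{-n}\ \text{ on }\{|z|\leq2,\ |z_1-1|\geq1/n\}\,.
\]
We also require that, for each $i<n$, the perturbation near the $i$-th link be less than $2^{-n}$ times the amount that its twist orbits can tolerate.

Then $h=\exp\sum_nG_n\circ\Phi_{-\tau_n}$ is holomorphic and nowhere zero near $\overline\BB\setminus\{(1,0)\}$, and it realizes all the links by twist orbits. The energies of the fields $F_{h_n}$ are uniformly bounded, so $F_h$ has finite energy by Fatou's lemma. \qed

\subsection{Proof of Proposition~\ref{P.no}}
By~\cite[Theorem~1.2]{MS}, for every $n\geq1$ there is a Legendrian knot of zero rotation number whose linearized contact homology has Poincar\'e polynomial $t+t^n+t^{-n}$. Every generic Lagrangian projection of a knot of this Legendrian type therefore has a crossing of degree $n$. Up to sign and an error of at most $1$, the degree of a crossing is $1/\pi$ times the total turning of the tangent along an arc of the projection~\cite{Ch}.

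Suppose that a non-vanishing Legendrian field has a closed orbit $L_n$ of each of these types. After applying an element of $SU(2)$, we may assume that no $L_n$ contains $(1,0)$. Since $\SS^3$ is simply connected, the field has the form~\eqref{E.X} with $h=e^f$ and $f:\SS^3\to\CC$ continuous.

The Cayley transform identifies $\SS^3\setminus\{(1,0)\}$ with the standard contact $\RR^3$, and the Lagrangian projection becomes $\zeta=z_2/(1-z_1)$. Along any orbit,
\[
\dot\zeta=-e^{\overline f}\,\frac{1-\overline z_1}{(1-z_1)^2}\,.
\]
So $\arg\dot\zeta$ has the continuous branch $\pi-\Im f-3\arg(1-z_1)$, which is bounded on $\SS^3\setminus\{(1,0)\}$. The turning along arcs of $L_n$ is thus bounded independently of $n$. This remains true after a $C^1$-small Legendrian perturbation that makes the projection generic, and we reach a contradiction for large $n$. \qed

\end{document}
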